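# Second-Order Fluid Dual to Lovelock Gravity at a Finite Cutoff Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fluid on a finite cutoff surface outside an AdS black brane in Lovelock gravity of arbitrary order and dimension, at finite couplings. We show that the hydrodynamic expansion of the bulk metric can be solved to all orders. We obtain the complete second-order stress energy tensor on a curved cutoff surface, in closed form apart from one integral. On a flat surface we also find the third-order coefficient needed to fix the first correction to the incompressible Navier-Stokes equations. Besides $\eta/s$, two combinations of second-order coefficients do not run with the cutoff, and they depend only on the quadratic and cubic couplings. Known results for Einstein and Gauss-Bonnet gravity are recovered at the AdS boundary and near the horizon.

## 1. Introduction

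The AdS/CFT correspondence [1] turns the transport properties of strongly coupled field theories into questions about black branes. The best known answer is $\eta/s=1/4\pi$ for Einstein gravity [2]. The Gauss-Bonnet term changes this value [3], while the higher Lovelock terms do not [4]. The nonlinear stress energy tensor can be built from the bulk metric in a derivative expansion [5]. At second order a conformal fluid has five further coefficients $\tau_\Pi,\kappa,\lambda_1,\lambda_2,\lambda_3$ [6]. In two-derivative gravity they obey the Haack-Yarom relation $2\eta\tau_\Pi-4\lambda_1-\lambda_2=0$ [7].

A fluid can also be defined on a timelike surface at finite radius, whose position acts as a renormalization scale [8, 9]. Cai, Li and Zhang [10] applied this idea to AdS black branes in Einstein gravity and in five-dimensional Gauss-Bonnet gravity. They solved the field equations to order $\epsilon^2$ of the non-relativistic expansion, obtained the incompressible Navier-Stokes equations, and found that $\eta/s$ does not run. This was extended, at the same order, to charged branes [11] and to third-order Lovelock gravity [12].

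For Einstein gravity, the relativistic cutoff fluid was constructed in [13], and the radial flow of its second-order coefficients was studied in [14]. Within Lovelock gravity, the only other complete second-order results we know of concern the Gauss-Bonnet theory in two limits. One is the Rindler fluid [15]. The other is the boundary of AdS$_5$ [16, 17], where Grozdanov and Starinets gave all five coefficients at finite coupling.

In this paper we treat every Lovelock theory, in every dimension and at every cutoff. The main result is the full second-order stress energy tensor, Eqs. (3.12)–(3.14). It gives two new cutoff-independent quantities, Eq. (3.17). We also solve the expansion to all orders, and extend the non-relativistic stress tensor of [10] from order $\epsilon^2$ to order $\epsilon^4$.

The all-order argument adapts those of [5, 9]. We fix transport coefficients on special backgrounds, as in [18], move the cutoff through a given solution, as in [13], and use the Hamiltonian constraint as an equation of state, as in [9, 10]. The calculation is tractable because only terms at most linear in the intrinsic curvature of the cutoff enter the radial Lagrangian at this order.

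Section 2 sets up the expansion and solves it to all orders. Section 3 derives the second-order stress energy tensor, and Section 4 takes the non-relativistic limit. In Section 5 we move the cutoff to the boundary and to the horizon and compare with earlier work. Section 6 contains the conclusions.

## 2. Hydrodynamic expansion

We work in $p+2$ dimensions with $p\ge3$, write $d=p+1$, and set $16\pi G=1$. The Lagrangian is
$$
\mathcal L=\sum_{0\le 2m\le d}\frac{\alpha_m}{2^m}\,\delta^{\mu_1\cdots\mu_{2m}}_{\nu_1\cdots\nu_{2m}}R^{\nu_1\nu_2}{}_{\mu_1\mu_2}\cdots R^{\nu_{2m-1}\nu_{2m}}{}_{\mu_{2m-1}\mu_{2m}},\qquad \alpha_0=p(p+1),\quad \alpha_1=1 .\tag{2.1}
$$
With the horizon scaled to $r=1$, where $f=0$, the black brane is [19]
$$
ds^2=-N^2d\tau^2+2d\tau dr+r^2dx_idx^i,\qquad N=rk,\quad k=\sqrt f,\quad \Upsilon(f)=r^{-d},\tag{2.2}
$$
$$
\Upsilon(f)=\sum_m\alpha_m\frac{(p-1)!}{(d-2m)!}(-f)^m=1-f+\lambda f^2-\mu f^3+\cdots .\tag{2.3}
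$$
A prime denotes $d/dr$ and a subscript $f$ denotes $d/df$. We define the polynomials $U(f)$ and $Q(f)$, the operator $\mathcal D_n$, and two further functions by
$$
U=-\Upsilon_f,\quad Q-2fQ_f=U,\quad \mathcal D_nX=X+\frac{rX'}{n},\quad A=\mathcal D_{p-1}U,\quad \tilde Q=\mathcal D_{p-1}Q .\tag{2.4}
$$
Then $Uf'=d\,r^{-d-1}$. Our only assumption on the couplings is that $U>0$ and $A>0$ from the horizon to the cutoff. As seen below, these are the kinetic coefficients of vector and tensor perturbations.

Foliate the bulk by timelike surfaces with metric $\gamma_{ab}$, intrinsic curvature $\hat R^{ab}{}_{cd}$ and extrinsic curvature $K^a{}_b$. With the Myers boundary term included, the action is the bulk integral of the first-order Lagrangian [20]
$$
L=\sum_m\alpha_m\sum_{n=0}^m\binom mn\frac{(-1)^n}{1-2n}\,\delta\big[(KK)^n(\hat R/2)^{m-n}\big],\tag{2.5}
$$
where $\delta[\cdots]$ is the full contraction with the generalized Kronecker delta. The Brown-York tensor is $T^a{}_b=\partial L/\partial K^b{}_a$. The constraints are
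$$
L=K^a{}_bT^b{}_a,\qquad \nabla_aT^a{}_b=0 .\tag{2.6}
$$
For unit lapse and zero shift along the normal coordinate $y$, the remaining equations are the symmetric part of
$$
\partial_y\big(\sqrt{-\gamma}\,T^a{}_b\big)=2\gamma_{bc}\frac{\delta}{\delta\gamma_{ca}}\int\sqrt{-\gamma}\,L ,\tag{2.7}
$$
with $K^a{}_b$ held fixed on the right.

**Expansion of $L$.** On (2.2) we have $K=\mathrm{diag}(N',k,\dots,k)$. For diagonal $K$, each term of (2.5) is multilinear in the eigenvalues, and counting terms gives two facts.

- The derivative of the curvature-free part $L_0$ with respect to two distinct eigenvalues is $2U$, if the other $p-1$ eigenvalues equal $k$.
- The coefficient of $\hat R^{ab}{}_{ab}$ ($a<b$, no sum) in the part $L_1$ linear in curvature is $2Q$, under the same condition.

Suppose a symmetric multilinear function of $n$ eigenvalues equals $X(k)$ when all of them equal $k$. Its derivative with respect to one of them is $n^{-1}dX/dk$. Replacing one of them by $N'=k+rk'$ changes $X$ into $\mathcal D_nX$.

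These rules give the energy density $\rho$ and pressure $\mathcal P$ of the static fluid at radius $r$:
$$
\frac{d\rho}{dk}=-2pU,\qquad w\equiv\rho+\mathcal P=2U(N'-k)=Ts,\qquad T=\frac{d}{4\pi N},\quad s=\frac{4\pi}{r^p}.\tag{2.8}
$$
With $u^a$ the fluid velocity, they also give
$$
L_1=\tilde Q\hat R+2(\tilde Q-Q)\hat R_{ab}u^au^b .\tag{2.9}
$$

Let $h_{ab}=\gamma_{ab}+u_au_b$, and let $\langle\cdots\rangle$ denote the symmetric, transverse, traceless part. We write transverse tensors as $p\times p$ matrices, with the traceless part understood in every matrix equation. Put
$$
\pi=\langle T_{ab}\rangle,\quad B=\langle K_{ab}\rangle,\quad \mathcal E=-\langle\hat R_{cadb}u^cu^d\rangle,\quad \mathcal S=\langle h^{cd}\hat R_{cadb}\rangle,\quad \langle\hat R\rangle\equiv\langle\hat R_{ab}\rangle=\mathcal E+\mathcal S .
$$
If $B$ is the only first-order correction to $K$, then through second order
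$$
\pi=-2AB+kc_2B^2+\frac{c_1}{k}(B^2+\mathcal S)-c_0\langle\hat R\rangle,\tag{2.10}
$$
$$
c_0=\frac{4kQ_f}{p-1}=\frac{2(Q-U)}{(p-1)k},\qquad c_1=\frac{2rU'}{(p-1)(p-2)},\qquad c_2=\frac{4\,\mathcal D_{p-2}U_f}{p-1}.
$$
To see this, note that the second and third derivatives of $L_0$ with respect to spatial eigenvalues are $2A$ and $\frac4{p-1}\mathcal D_{p-2}(kU_f)=kc_2+c_1/k$. The contribution of $L_1$ is $-c_0\mathcal E-(\mathcal D_{p-2}c_0)\mathcal S$, and $\mathcal D_{p-2}c_0=c_0-c_1/k$.

**Solution to all orders.** Let $\gamma_{ab}$, $u^a$ and the cutoff position $r_c>1$ vary slowly with $x^a$. We start from
$$
ds^2=-\frac{N^2}{N_c^2}u_au_bdx^adx^b-\frac{2}{N_c}u_adx^adr+\frac{r^2}{r_c^2}h_{ab}dx^adx^b\tag{2.11}
$$
and add corrections order by order in derivatives. The gauge is $g_{rr}=0$, $g_{ra}\propto u_a$, $h^{ab}g_{ab}=pr^2/r_c^2$, which is reached by following ingoing null geodesics from the cutoff. We impose smoothness at $r=1$ and the induced metric $\gamma_{ab}$ on $r=r_c(x)$. We also impose the Landau condition $T^a{}_bu^b=-\rho(r_c)u^a$, which defines $u^a$ and $r_c$.

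Near a given point, choose coordinates in which (2.11) takes the form (2.2). The correction of order $n$ is the linear part of
$$
ds^2=-e^{2\phi}r^2(f+\delta f)d\tau^2+2e^{\phi}d\tau dr+r^2(\delta_{ij}+2\beta_{ij})(dx^i+J^id\tau)(dx^j+J^jd\tau),\qquad \beta_{ii}=0 .
$$
Its derivatives along $x^a$ do not enter at order $n$. Write the field equations as $E^\mu{}_\nu=0$. The components $E^\tau{}_r$, $E^\tau{}_\tau$, $E^\tau{}_i$ and the traceless part of $E^i{}_j$ give
$$
U\phi'=S_1,\qquad (r^dU\delta f)'=S_2,\qquad (r^{p+2}UJ_i')'=S_i,\qquad (r^pAN^2\beta_{ij}')'=S_{ij},\tag{2.12}
$$
with smooth sources built from lower orders. The first two left sides are the linearized static equations. The last two follow from (2.7) and the second derivatives $2U$ and $2A$ of $L_0$.

The Dirichlet and Landau conditions fix $\phi,\delta f,J_i,J_i',\beta_{ij}$ at $r_c$. Since $U>0$, the first three equations then have unique solutions, smooth across the horizon. In the fourth, smoothness requires $r^pAN^2\beta_{ij}'=\int_1^rS_{ij}$. This fixes a smooth $\beta_{ij}$, because $A>0$ and $N^2$ has a simple zero.

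It remains to check $E^r{}_a$ and the spatial trace. Suppose all equations hold below order $n$. The Bianchi identity at order $n$ then contains only radial derivatives. Since $E^{\tau\nu}=0$, its $\tau$ component reads $\Gamma^\tau_{ij}E^{ij}=0$, so the spatial trace vanishes. Its components along the Killing vectors $\partial_a$ read $(r^pE^r{}_a)'=0$. At the cutoff, $E^r{}_a$ is proportional to $\nabla_bT^b{}_a$.

By induction, there is a unique smooth formal series, local in $(\gamma_{ab},u^a,r_c)$, and **it solves the Lovelock equations to all orders if and only if $\nabla_aT^{ab}=0$.**

## 3. Fluid dual to Lovelock gravity

From now on we drop the subscript on $r_c$ where no confusion can arise. Write
$$
T_{ab}=\rho u_au_b+(\mathcal P+\Pi)h_{ab}+\pi_{ab},\qquad \nabla_bu_a=\sigma_{ab}+\Omega_{ab}+\tfrac1p\theta h_{ab}-a_au_b ,\tag{3.1}
$$
where $\sigma$ is the shear and $\Omega$ the vorticity, and let $D=u^a\nabla_a$. By (2.8), the ideal fluid equations are $Dr=r\theta/p$ and $a_a=h_a{}^b\nabla_b\ln N$.

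Let $\dot\sigma=\langle D\sigma\rangle+[\sigma,\Omega]$ be the projected Lie derivative of $\sigma^a{}_b$ along $u$. Define $\mathcal R$ by
$$
\langle\hat R\rangle=\mathcal R+\dot\sigma+\theta\sigma-2\Omega^2-\langle\nabla a+aa\rangle .\tag{3.2}
$$
The Ricci identity for $u^a$ gives
$$
\mathcal E=\dot\sigma-[\sigma,\Omega]+\sigma^2+\Omega^2+\tfrac2p\theta\sigma-\langle\nabla a+aa\rangle,\qquad
\mathcal S=\mathcal R+[\sigma,\Omega]-\sigma^2-3\Omega^2+\tfrac{p-2}{p}\theta\sigma .\tag{3.3}
$$
On shell there are eight independent second-order tensors [21]. We take them to be
$$
\dot\sigma,\quad\sigma^2,\quad[\sigma,\Omega],\quad\Omega^2,\quad\mathcal R,\quad\theta\sigma,\quad\langle\nabla\nabla r\rangle,\quad\langle\nabla r\nabla r\rangle ,
$$
with every derivative of $r$ projected by $h_a{}^b$. By Section 2 their coefficients are functions of $r$ alone. We can therefore compute them on three convenient families of solutions.

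**Isothermal flows.** Take $r_c$ constant. Then $\theta$ and $a_a$ are of second order, where they balance the viscous heating and force. Second-order scalars and vectors cannot contribute to a second-order tensor, so we omit them. The bulk metric is
$$
ds^2=-N^2\omega^2+2\omega\,dr+r^2\bar g_{ij}(r,\tau,x)dx^idx^j,\qquad \omega=d\tau+\omega_i(x)dx^i .\tag{3.4}
$$
Here $\bar g$ is smooth at $r=1$, its determinant depends only on $x$, and its $r$ dependence starts at first order. The first five tensors in our list are independent on this family.

Replacing $\tau$ by $\tau-\int dr/N^2$ puts (3.4) in the gauge of (2.7), with $\partial_y=N\partial_r+N^{-1}\partial_\tau$. On a surface of constant $r$,
$$
\sigma=\frac{\bar\sigma}{N},\quad B=\frac{\bar\sigma+N^2\psi}{N},\quad \Omega=\frac{N\bar\Omega}{r^2},\quad \mathcal R=\frac{\bar{\mathcal R}}{r^2},\qquad \bar\sigma=\tfrac12\bar g^{-1}\partial_\tau\bar g,\quad \psi=\tfrac12\bar g^{-1}\partial_r\bar g ,\tag{3.5}
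$$
where $\bar\sigma,\bar\Omega,\bar{\mathcal R}$ are independent of $r$ at their leading orders.

The scaling of $\mathcal R$ is found as follows. The structure functions of an orthonormal frame on the surface scale as $1/r$, $1/N$ or $N/r^2$. Since $\langle\hat R\rangle$ is even under $u\to-u$, it is a sum of terms scaling as $r^{-2}$, $N^{-2}$ and $N^2r^{-4}$. The second is $\dot\sigma$, as in a homogeneous metric. The third is the Kaluza-Klein term $-2\Omega^2$. By (3.2), the first is $\mathcal R$.

Only $L_1$ contributes to the traceless part of the right side of (2.7) at second order. The variation of $\int\sqrt{-\gamma}\,\hat R$ gives $-2\langle\hat R\rangle$. The variation of
$$
\int\sqrt{-\gamma}\,\hat R_{ab}u^au^b=\int\sqrt{-\gamma}\,\big(\tfrac{p-1}{p}\theta^2-\mathrm{tr}\,\sigma^2-\mathrm{tr}\,\Omega^2\big)
$$
gives $2\dot\sigma+4\Omega^2$. With (2.9) and (3.2) we obtain
$$
(N^2\partial_r+\partial_\tau)(Nr^p\pi)=N^2r^p\big[(2\tilde Q-4Q)\dot\sigma-2\tilde Q\mathcal R+(12\tilde Q-8Q)\Omega^2\big].\tag{3.6}
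$$

At first order, $Nr^p\pi=-2r^pA(\bar\sigma+N^2\psi)$ is independent of $r$, so it equals its horizon value. Hence
$$
\pi=-2\eta\sigma,\quad B=\chi\sigma,\qquad \eta=\frac{A_h}{r^p},\quad \chi=\frac{A_h}{r^pA},\quad A_h\equiv A(1)=1-\frac{2d\lambda}{p-1}.\tag{3.7}
$$
So $\eta/s=A_h/4\pi$ at every cutoff. For $p=3$, where $\lambda=2\alpha_2$, this is the result of [10].

At second order put $X=Nr^p\pi+2A_h\bar\sigma$. From $N^2\psi=(\chi-1)\bar\sigma$ we get $\partial_r\bar\sigma=\partial_\tau\psi=(\chi-1)\dot\sigma$, where $\dot\sigma=\partial_\tau\bar\sigma/N^2$. Then (3.6) becomes
$$
X'=\frac{2A_h\chi+r^p(2\tilde Q-4Q)}{N^2}\,\partial_\tau\bar\sigma-2r^{p-2}\tilde Q\,\bar{\mathcal R}+r^{p-2}f(12\tilde Q-8Q)\,\bar\Omega^2 .\tag{3.8}
$$
The initial value comes from (2.10) and (3.3). The poles of $B^2$ and $\mathcal S$ at the horizon cancel, since their sum contains $(\chi^2-1)\bar\sigma^2/N^2$ and $\chi(1)=1$. Using $N^2\simeq d(r-1)$ and the smoothness of $\psi$, we find
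$$
X(1)=b_1\bar\sigma^2+b_2\big(\bar{\mathcal R}+[\bar\sigma,\bar\Omega]\big)-\frac{c_0}{N}\Big|_{r=1}\partial_\tau\bar\sigma,\qquad b_2=c_1(1),\quad b_1=c_2(1)+\frac2d\,b_2\,\chi'(1).
$$
From (2.3), $c_2(1)=\frac4{p-1}\big(\frac{6d\mu}{p-2}-2\lambda\big)$ and $\chi'(1)=-p-\frac{d(4\lambda-4d\lambda^2+6d\mu)}{(p-1)A_h}$. Therefore
$$
b_1=\frac{8}{(p-1)(p-2)A_h}\Big(2\lambda+3d\mu-\frac{4d^2\lambda^3}{p-1}\Big),\qquad b_2=-\frac{4d\lambda}{(p-1)(p-2)}.\tag{3.9}
$$

Three identities integrate (3.8). They follow from (2.4) and $Uf'=d\,r^{-d-1}$:
$$
\Big(\frac{r^pc_0}{N}\Big)'=\frac{2r^p(2Q-\tilde Q-A)}{N^2},\qquad (r^{p-1}Q)'=(p-1)r^{p-2}\tilde Q,
$$
$$
M'=r^{p-2}f(12\tilde Q-8Q)\quad\text{for}\quad M=\frac{2}{p-1}\big[2r^{p-1}fQ-d(1-r^{-2})\big].
$$
The result is
$$
X=b_1\bar\sigma^2+b_2[\bar\sigma,\bar\Omega]-\Big(2A_hI+\frac{r^pc_0}{N}\Big)\partial_\tau\bar\sigma+\Big(b_2-2\,\frac{r^{p-1}Q-1}{p-1}\Big)\bar{\mathcal R}+M\bar\Omega^2,\tag{3.10}
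$$
$$
I(r)=\int_1^r\big(\chi^{-1}-\chi\big)\frac{dr}{N^2}.\tag{3.11}
$$
The integrand is regular at the horizon.

**A moving cutoff.** Take $\omega=d\tau$ and $\bar g$ independent of $x$, and cut the solution along $r=r(\tau)$. This surface has velocity $V=Dr/N$ relative to the static frame, and on it $\mathcal R=\Omega=a=0$.

Let $\sigma_0$ and $B_0$ refer to the surface of constant $r$ through the same point. Boosting the tangent and the normal gives $\sigma=\sigma_0+V\chi\sigma$ and $B=B_0+V\sigma$. We also have $\partial_\tau\bar\sigma/N^2=\dot\sigma+\sigma D\ln N$. Apply (2.10) to both surfaces and use (3.10) to eliminate $B_0$. This gives
$$
\pi=-2\eta\sigma-2\eta(\chi^{-1}-\chi)V\sigma-2\eta NI(\dot\sigma+\sigma D\ln N)-c_0(\dot\sigma+\theta\sigma)+\frac{(p-2)c_1}{pk}\theta\sigma+\frac{b_1N}{r^p}\sigma^2 .
$$
Now $(p-2)c_1/k=-rc_0'$, $Dr=r\theta/p$ and $D\eta=-\theta\eta$. The terms proportional to $\theta\sigma$ therefore sum to $-\sigma\nabla_a(\Xi u^a)$, where $\Xi=2\eta NI+c_0$.

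**A tilted cutoff.** Finally, cut the exact brane (2.2) along a static surface $r=r(x^i)$. Restricting the bulk Hessian of $y=\int dr/N$ to this surface gives
$$
B=-\langle\nabla\nabla y+k\nabla y\nabla y\rangle=-\frac{\langle\nabla\nabla r\rangle}{N}+\frac{k'}{Nk}\langle\nabla r\nabla r\rangle .
$$
To second order the spatial curvature is that of $r^2\delta_{ij}$. Hence $\mathcal R=\mathcal S=-(p-2)\langle\nabla\nabla r\rangle/r$ and $\mathcal E=-\langle\nabla\nabla N\rangle/N$. Insert these in (2.10) and use $c_0N'+(p-2)k\,\mathcal D_{p-2}c_0=2(\tilde Q-A)$. The result is
$$
N\pi=2\tilde Q\langle\nabla\nabla r\rangle+(c_0N''-2Ak'/k)\langle\nabla r\nabla r\rangle .
$$
The coefficient of $\mathcal R$ is already known, so this fixes the last two coefficients.

**The stress energy tensor.** Collecting the three families, we have for an arbitrary flow on an arbitrary cutoff metric
$$
\boxed{\begin{aligned}
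\pi={}&-2\eta\sigma-\Xi\dot\sigma-\sigma\nabla_a(\Xi u^a)+\frac{b_1N}{r^p}\sigma^2+\frac{b_2r^{2-p}}{N}[\sigma,\Omega]+\xi\,\Omega^2+\kappa\mathcal R\\
&+\Big(\frac{2\tilde Q}{N}+\frac{(p-2)\kappa}{r}\Big)\langle\nabla\nabla r\rangle+\frac1N\Big(c_0N''-\frac{2Ak'}{k}\Big)\langle\nabla r\nabla r\rangle+O(\partial^3),
\end{aligned}}\tag{3.12}
$$
where
$$
\Xi=2\eta NI+c_0,\qquad \kappa=\frac{b\,r^{1-p}}{k}-\frac{2Q}{(p-1)k},\qquad \xi=\frac{r^{1-p}M}{k^3},\qquad b=b_2+\frac2{p-1}.\tag{3.13}
$$

The Hamiltonian constraint determines $\Pi$. Expand $L=K^a{}_bT^b{}_a$ about the equilibrium state with the same $r$ and $u^a$. Through second order this gives $pk\,\Pi=L_1-\frac12\delta K^a{}_b\,\delta T^b{}_a$. The right side has no first-order term, so the bulk viscosity vanishes. The first-order $\delta T$ is then $-2\eta\sigma$, and (3.7) gives
$$
\boxed{\;\Pi=\frac1{pk}\Big[\eta\chi\,\mathrm{tr}\,\sigma^2+\tilde Q\hat R+2(\tilde Q-Q)\hat R_{ab}u^au^b\Big]+O(\partial^3).\;}\tag{3.14}
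$$
Together, (3.12) and (3.14) fix all fifteen second-order coefficients of this non-conformal fluid.

To see what does not run, write the isothermal part of (3.12) in the form of [6],
$$
\pi=-2\eta\sigma+2\eta\tau_\Pi\langle D\sigma\rangle+\kappa\big(\langle\hat R\rangle-(p-1)\mathcal E\big)+4\lambda_1\sigma^2+\lambda_2[\sigma,\Omega]+\lambda_3\Omega^2 .\tag{3.15}
$$
The sign of $\lambda_3$ depends on the ordering of indices; here it multiplies the matrix square. Comparison through (3.2) and (3.3) gives
$$
\begin{aligned}
2\eta\tau_\Pi&=(p-2)\kappa-\Xi,&\qquad 4\lambda_1&=(p-1)\kappa+b_1N/r^p,\\
\lambda_2&=2\eta\tau_\Pi-(p-1)\kappa+b_2r^{2-p}/N,&\qquad \lambda_3&=d\,\kappa+\xi .
\end{aligned}\tag{3.16}
$$
Expressing $N$ and $r$ through $T$ and $s$, we find
$$
\boxed{\;\frac Ts\big[4\lambda_1-(p-1)\kappa\big]=\frac{d\,b_1}{16\pi^2},\qquad \frac{\lambda_2-2\eta\tau_\Pi+(p-1)\kappa}{T\,s^{(p-2)/p}}=\frac{(4\pi)^{2/p}\,b_2}{d}.\;}\tag{3.17}
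$$
Both quantities are independent of the cutoff. By (3.9), they are also independent of all couplings beyond the cubic one.

It follows that the Haack-Yarom combination at any cutoff is
$$
2\eta\tau_\Pi-4\lambda_1-\lambda_2=-\frac{d\,s}{16\pi^2T}\Big(b_1+\frac{b_2}{f(r_c)}\Big).\tag{3.18}
$$
Since $f$ is strictly increasing, it vanishes at two different cutoffs if and only if $\lambda=\mu=0$. In that case it vanishes at all of them.

The coefficients (3.16) also apply when one fixes only the conformal class of $\gamma_{ab}$ and the trace $T^a{}_a$. For Einstein gravity these are the conformal boundary conditions of [22]. By (2.8), $d(p\mathcal P-\rho)=(N'/k-1)\,d\rho\neq0$. Fixing the trace therefore makes $r_c$ constant up to second order, so every flow is isothermal in the induced metric.

## 4. Non-relativistic limit

Let the cutoff surface be flat, with Minkowski coordinates $(t,x^i)$ and $u^a\propto(1,v^i)$. Scale $\partial_t\sim\epsilon^2$, $\partial_i\sim\epsilon$, $v\sim\epsilon$ and $\delta\rho\sim\epsilon^2$. The leading conservation equations are
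$$
\partial_iv^i=0,\qquad \partial_tv_i+v^j\partial_jv_i+\partial_iP-\nu\,\partial^2v_i=0,\qquad P=\frac{\delta\mathcal P}{w},\quad \nu=\frac\eta w=\frac{A_h}{4\pi T}.\tag{4.1}
$$

**Every smooth solution of (4.1), on a torus and a finite time interval, has a formal bulk dual to all orders in $\epsilon$.** To show this, put $v=\sum\epsilon^{2m+1}v^{(m)}$ and $\delta\rho=\sum\epsilon^{2m+2}\rho^{(m)}$. A term of $T^{ab}$ with $n\geq1$ derivatives is $O(\epsilon^{n+1})$, so finitely many contribute at each order. Parity allows only the powers shown.

For $m\ge1$, energy conservation at order $\epsilon^{2m+2}$ prescribes $\partial\cdot v^{(m)}$ in terms of lower orders. Momentum conservation at order $\epsilon^{2m+3}$ is the linearization of (4.1) for $v^{(m)}$ and $\rho^{(m)}$, with a known source. This linear problem has a smooth solution whenever the prescribed divergence has zero mean.

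At each step, including $m=0$, the spatial mean of $\rho^{(m)}$ is left free. We choose it so that the total energy is constant at order $\epsilon^{2m+2}$. This is exactly the zero-mean condition for the next step. Section 2 then supplies the bulk metric.

The first correction to (4.1) needs the stress tensor at order $\epsilon^4$. Besides (3.12) and (3.14), only terms linear in $v$ with three spatial derivatives can contribute at that order. Since $\theta=O(\epsilon^4)$, the only such term is $\vartheta\,\partial^2\sigma$ in $\pi$. We determine $\vartheta$ from the shear mode.

Replace $dx^1$ by $dx^1+\mathcal A$ in (2.2), where the one-form $\mathcal A$ lives on $(\tau,r,z)$ with $z=x^2$. The quadratic action is gauge invariant and yields second-order equations. By the reflection symmetries of the static brane, it is a sum of squares of the three components of $F=d\mathcal A$.

The three coefficients can be read off from $z$-independent perturbations. Those of $F_{\tau r}^2$ and $F_{rz}^2$ come from the derivatives $2U$ and $2A$ of $L_0$. The remaining one comes from the linear part of (3.6) and the first identity below (3.9). Thus (compare [23])
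$$
S_2=\frac12\int d\tau\,dr\,dz\,\big[r^{p+2}UF_{\tau r}^2-r^pA\,g^{\alpha\beta}F_{\alpha z}F_{\beta z}\big],\qquad \alpha,\beta\in\{\tau,r\}.\tag{4.2}
$$
Dualize this three-dimensional gauge field to a scalar $\Phi(r)e^{\Gamma\tau+iqz}$. The identity $dF=0$ and the Dirichlet condition $F_{\tau z}=0$ become
$$
G'+\Gamma\chi\Phi'=\frac{A_hq^2}{d}f'\,\Phi,\qquad G\equiv\chi(N^2\Phi'+\Gamma\Phi),\qquad G(r_c)=0 .\tag{4.3}
$$
Normalize $\Phi(1)=1$, so that smoothness gives $G(1)=\Gamma$. Expanding in $q^2$, the first order is
$$
\Gamma_1=-\frac{A_hf_c\,q^2}{d},\qquad G_1=\Gamma_1\Big(1-\frac f{f_c}\Big),\qquad N^2\Phi_1'=\frac{G_1}{\chi}-\Gamma_1 .
$$
Integrating (4.3) at the next order, with one integration by parts, gives $\Gamma_2=\int_1^{r_c}(G_1+\Gamma_1\chi)\Phi_1'\,dr$. In proper units on the cutoff,
$$
\Gamma=-\nu q^2+\nu^2N_cI_2\,q^4+O(q^6),\qquad I_2=\int_1^{r_c}\Big[\frac{(1-f/f_c)^2}{\chi}-\chi\Big]\frac{dr}{N^2}.\tag{4.4}
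$$

On the fluid side, $\mathcal S=0$ in flat space, so by (3.3) $\mathcal R$ has no linear term. The coefficient of $q^4$ is then $(\nu\Xi-\vartheta)/2w$. Hence $\vartheta=\nu[c_0+2\eta N(I-I_2)]$. This difference of integrals is elementary, because $(p-1)r^{p-2}A=(r^{p-1}U)'$ and $r^{p-1}Uf'=d\,r^{-3}$. We find
$$
\vartheta=\frac{2\nu}{(p-1)k}\Big[Q-2r^{1-p}+\frac{d\,r^{1-p}(1-r^{-2})}{2f}\Big].\tag{4.5}
$$
Up to $O(\epsilon^6)$, the corrections to the ideal stress tensor are therefore $\Pi=\eta\chi\,\mathrm{tr}\,\sigma^2/(pk)$ and
$$
\begin{aligned}
\pi={}&-2\eta\sigma-\Xi\dot\sigma+\vartheta\,\partial^2\sigma+\Big(\kappa+\frac{b_1N}{r^p}\Big)\sigma^2+\Big(\frac{b_2r^{2-p}}{N}-\kappa\Big)[\sigma,\Omega]\\
&+(3\kappa+\xi)\Omega^2+\Big(\frac{2\tilde Q}{N}+\frac{(p-2)\kappa}{r}\Big)\langle\partial\partial r\rangle .
\end{aligned}\tag{4.6}
$$
In the first term, $\eta(r)$ and the relativistic shear are to be expanded in $\epsilon$. Conservation of (3.1) with (4.6) is the Navier-Stokes system corrected through order $\epsilon^5$.

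## 5. Fluid at the AdS boundary and near the horizon

Suppose that $f\to f_\infty$ as $r\to\infty$, with $U_\infty\equiv U(f_\infty)>0$. In (3.15), the terms that do not decay sum to $-2Q\langle\hat R\rangle/((p-1)k)$, evaluated at $f_\infty$. They are removed by the Einstein-Hilbert counterterm. Put
$$
\varsigma=\frac{d\,s}{16\pi^2T},\qquad I_\infty=\lim_{r\to\infty}\Big[I-\frac{U_\infty r^{p-1}}{(p-1)A_hf_\infty}\Big].
$$
The conformal fluid dual to Lovelock gravity then has
$$
\begin{aligned}
\tau_\Pi&=\frac{d}{4\pi T}\Big[\frac{(p-2)b}{2A_hf_\infty}-I_\infty\Big],&\quad \kappa&=\frac{\varsigma b}{f_\infty},\qquad \lambda_1=\frac\varsigma4\Big[b_1+\frac{(p-1)b}{f_\infty}\Big],\\
\lambda_2&=2\eta\tau_\Pi-\frac{2A_h\varsigma}{f_\infty},&\quad \lambda_3&=\frac{d\,\varsigma}{f_\infty}\Big[b-\frac{2}{(p-1)f_\infty}\Big].
\end{aligned}\tag{5.1}
$$

For Einstein gravity, $b_1=b_2=0$ and $I_\infty=-\frac1{p-1}-\frac1d[\gamma_E+\Psi(2/d)]$, where $\Psi$ is the digamma function. Then (5.1) gives the coefficients of [24] in every dimension. For $p=3$ we also find $I_2\to-(1-\ln2)/2$, which gives the $q^4$ term of the shear mode in [6].

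For Gauss-Bonnet gravity with $p=3$, put $g=\sqrt{1-4\lambda}$. Then
$$
U^2=g^2+(1-g^2)r^{-4},\quad A=\frac{g^2}{U},\quad f_\infty=\frac2{1+g},\quad b=2g^2-1,\quad b_1=2(1-g^2)(2-g^2).
$$
Taking $U$ as the integration variable in (3.11) gives
$$
4I=\ln\frac{2(1-g^2)}{U-g^2+(1-g^2)r^{-2}}+\frac{r^2(U+g^2)-1-g^2}{g^2}+\frac{3-2U-U^2}{2}.\tag{5.2}
$$
For the theory of [10], every coefficient is thus elementary at every cutoff. At the boundary, (5.1) becomes
$$
\tau_\Pi=\frac{1}{8\pi T}\Big[(1+g)\Big(5+g-\frac2g\Big)-2\ln\frac{2(1+g)}{g}\Big],\qquad \lambda_2=2\eta\tau_\Pi-\frac{\eta(1+g)}{\pi T},
$$
$$
(\kappa,\lambda_1,\lambda_3)=\frac{\eta(1+g)}{\pi Tg^2}\Big(\frac{2g^2-1}{2},\ \frac{3-4g+2g^3}{4},\ 4g^2-g-3\Big).
$$
With $\lambda_3$ read as in (3.15), these are Eqs. (1.20)–(1.24) of [17].

Finally, take Gauss-Bonnet gravity in any dimension on a flat cutoff, and let $r\to1$ with $\alpha_2\mathcal P^2$ fixed. Then $\mathcal P\simeq d/N$ and $r-1\simeq N^2/d$. The coefficients $\Xi$ and $b_1N$ are negligible, while
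$$
b_2/N\simeq-4\alpha_2\mathcal P,\qquad \kappa\simeq-2/\mathcal P-4\alpha_2\mathcal P,\qquad \xi\simeq2/\mathcal P .
$$
Using $\mathcal S=0$, Eq. (3.12) reduces to
$$
\pi=-2\sigma-\frac1{\mathcal P}\Big[2(1+2\alpha_2\mathcal P^2)\sigma^2-2[\sigma,\Omega]+4(1+3\alpha_2\mathcal P^2)\Omega^2+4\langle\nabla\nabla\ln\mathcal P-\nabla\ln\mathcal P\,\nabla\ln\mathcal P\rangle\Big].
$$
This is the traceless part of the Rindler stress tensor of [9, 15], where the vorticity is defined with the opposite sign.

## 6. Conclusions

We have constructed the fluid dual to a Lovelock black brane on a finite cutoff surface to all orders in derivatives, and computed its stress energy tensor completely at second order. The result is exact in all couplings and holds on a curved cutoff in any dimension. Its limits include the Einstein and Gauss-Bonnet fluids at the AdS boundary and the Rindler fluids. In the non-relativistic limit, together with (4.5), it gives the first correction to the Navier-Stokes equations.

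The cutoff independence of $\eta/s$ extends to the two combinations (3.17). The reason is that the radial equation (3.8) has no source proportional to $\sigma^2$ or $[\sigma,\Omega]$, so their coefficients are fixed at the horizon. There $f$ vanishes, and only the first few Lovelock couplings can appear.

These statements concern formal series. We have not addressed their convergence, or the causality and well-posedness of the Dirichlet problem at short wavelengths. Charged branes are a natural next case for the same method.

## References

[1] J. Maldacena, hep-th/9711200.

[2] G. Policastro, D. T. Son and A. O. Starinets, hep-th/0104066; P. Kovtun, D. T. Son and A. O. Starinets, hep-th/0405231.

[3] Y. Kats and P. Petrov, arXiv:0712.0743; M. Brigante, H. Liu, R. C. Myers, S. Shenker and S. Yaida, arXiv:0712.0805.

[4] R. Brustein and A. J. M. Medved, arXiv:0808.3498; F.-W. Shu, arXiv:0910.0607.

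[5] S. Bhattacharyya, V. E. Hubeny, S. Minwalla and M. Rangamani, arXiv:0712.2456.

[6] R. Baier, P. Romatschke, D. T. Son, A. O. Starinets and M. A. Stephanov, arXiv:0712.2451.

[7] M. Haack and A. Yarom, arXiv:0811.1794.

[8] N. Iqbal and H. Liu, arXiv:0809.3808; I. Bredberg, C. Keeler, V. Lysov and A. Strominger, arXiv:1006.1902 and arXiv:1101.2451.

[9] G. Compère, P. McFadden, K. Skenderis and M. Taylor, arXiv:1103.3022 and arXiv:1201.2678.

[10] R.-G. Cai, L. Li and Y.-L. Zhang, arXiv:1104.3281.

[11] C. Niu, Y. Tian, X.-N. Wu and Y. Ling, arXiv:1107.1430.

[12] D.-C. Zou, S.-J. Zhang and B. Wang, arXiv:1302.0904.

[13] D. Brattan, J. Camps, R. Loganayagam and M. Rangamani, arXiv:1106.2577; N. Pinzani-Fokeeva and M. Taylor, arXiv:1401.5975.

[14] S. Kuperstein and A. Mukhopadhyay, arXiv:1105.4530 and arXiv:1307.1367.

[15] G. Chirco, C. Eling and S. Liberati, arXiv:1105.4482; R.-G. Cai, Q. Yang and Y.-L. Zhang, arXiv:1408.6488, Eq. (18).

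[16] N. Banerjee and S. Dutta, arXiv:1005.2367; E. Shaverin and A. Yarom, arXiv:1211.1979; E. Shaverin, arXiv:1509.05418.

[17] S. Grozdanov and A. O. Starinets, arXiv:1611.07053.

[18] G. D. Moore and K. A. Sohrabi, arXiv:1007.5333.

[19] J. T. Wheeler, Nucl. Phys. B 273 (1986) 732; R.-G. Cai, hep-th/0311240.

[20] C. Teitelboim and J. Zanelli, Class. Quantum Grav. 4 (1987) L125; P. Guilleminot, F.-L. Julié, N. Merino and R. Olea, arXiv:2011.01296.

[21] P. Romatschke, arXiv:0906.4787.

[22] D. Anninos, D. A. Galante and C. Maneerat, arXiv:2310.08648; R. Arias, V. Di Pierro and S. Georgescu, arXiv:2610.40778.

[23] T. Takahashi and J. Soda, arXiv:1008.1385.

[24] S. Bhattacharyya, R. Loganayagam, I. Mandal, S. Minwalla and A. Sharma, arXiv:0809.4272.
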